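# A short proof of Rauhut's convolution theorem for quasi-Banach Wiener amalgams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauhut proved convolution relations for Wiener amalgam spaces on a locally compact group whose global component is a solid quasi-Banach space. We deduce them, under the same hypotheses and with the same weights, from an elementary averaging inequality for subadditive set functions. The proof needs no partitions of unity, sequence spaces, equivalent discrete norms or regularity of the weights. It gives an explicit constant and identifies the optimal weights.

## 1. Introduction

### Setting

Let $G$ be a locally compact group with left Haar measure $dx$ and modular function $\Delta$. Write $|E|$ for the measure of a set $E$. Fix $0<p\le1$, and let $Y$ be a quasi-Banach space of measurable functions on $G$ such that:

- $\|f+h\|_Y^p\le\|f\|_Y^p+\|h\|_Y^p$;
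- $Y$ is solid: if $f$ is measurable, $h\in Y$ and $|f|\le|h|$ a.e., then $f\in Y$ and $\|f\|_Y\le\|h\|_Y$;
- $Y$ contains the indicator of every compact set.

We put $\|f\|_Y=\infty$ if $f\notin Y$. No translation invariance or Fatou property is assumed of $Y$.

A *window* is a relatively compact Borel neighbourhood $Q$ of the identity. For a function $f$ and a complex Radon measure $\mu$, not necessarily bounded, put

$$
K_Qf(z)=\operatorname*{ess\,sup}_{zQ}|f|,\qquad
\|f\|_Q=\|K_Qf\|_Y,\qquad
[\mu]_Q=\big\|\,z\mapsto|\mu|(zQ)\,\big\|_Y .
$$

The last two expressions are the quasi-norms of the amalgams $W(L^\infty,Y)$ and $W(M,Y)$. For a weight $u>0$, the amalgam $W(L^\infty,L^p_u)$ consists of the $g\in L^\infty_{\rm loc}$ for which

$$
\|g\|_{p,u}=\Big(\int_G K_Qg(x)^p\,u(x)^p\,dx\Big)^{1/p}<\infty .
$$

Translations and convolution are given by

$$
L_xf(z)=f(x^{-1}z),\qquad R_xf(z)=f(zx),\qquad (A_x\mu)(E)=\mu(Ex^{-1}),
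$$

$$
\mu*g(t)=\int_G g(y^{-1}t)\,d\mu(y).
$$

Identifying $f$ with $f\,dx$, we have $A_xf=\Delta(x^{-1})R_{x^{-1}}f$. For an operator $T$, we write $\|T\|_Q$ for its norm with respect to $\|\cdot\|_Q$. Following [R], we call $W(L^\infty,Y)$ *right invariant* if $\|R_x\|_Q<\infty$ for every $x$ and every window $Q$.

**Theorem 1** (Rauhut [R, Theorem 5.1]). *Let $W(L^\infty,Y)$ be right invariant, and fix a window $Q$. Put*

$$
w(x)=\|A_x\|_{W(M,Y)\to W(M,Y)},\qquad v(x)=\Delta(x^{-1})\|R_{x^{-1}}\|_Q .
$$

*There is a constant $C$, depending only on $Y$, $p$ and $Q$, such that:*

**(a)** *$W(M,Y)*W(L^\infty,L^p_w)\subset W(L^\infty,Y)$, and $\|\mu*g\|_Q\le C\,[\mu]_Q\,\|g\|_{p,w}$.*

**(b)** *$W(L^\infty,Y)*W(L^\infty,L^p_v)\subset W(L^\infty,Y)$, and $\|f*g\|_Q\le C|Q|\,\|f\|_Q\,\|g\|_{p,v}$.*

*The convolution integrals converge absolutely almost everywhere.*

### Previous work

The Banach space theory is due to Feichtinger [F1] and Feichtinger–Gröchenig [FG]. See [F2] for a recent survey.

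The simplest earlier proof of Theorem 1 known to me is Rauhut's. It starts from a decomposition $g=\sum_iL_{x_i}g_i$, with all $g_i$ supported in one compact set and

$$
\sum_i\|g_i\|_\infty^p\,w(x_i)^p\lesssim\|g\|_{p,w}^p .
$$

That proof depends on the following preparation.

1. Well-spread point sets and bounded uniform partitions of unity.
2. The sequence spaces $Y_d$ and the equivalence of discrete and continuous amalgam norms [R, Lemma 2.2, Theorem 2.3]. These give the decomposition, and are used again to change the window in $W(M,Y)$.
3. Finiteness of $w$ [R, Lemma 4.1] and its moderateness. These are needed to replace $w$ by the samples $w(x_i)$.
4. Summation of a series in $W(L^\infty,Y)$, whose completeness is also derived from the discrete theory [R, Lemma 2.5, Theorem 2.6].

Voigtlaender [V] corrected and extended this theory. Van Velthoven and Voigtlaender [VV, Chapter 3] give a simplified treatment, again using discretization, of a different relation. There $G$ is second countable, $Y$ itself is translation invariant, and $g$ lies in a two-sided amalgam. For related results on $\mathbb R^d$, see [TPT, Section 5].

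A further relation asserted in [R, Theorem 5.2] is false in general. The counterexamples are from [V] and are reproduced in [VV].

### What is new

We replace items 1–3 by one averaging inequality, Lemma 3. Item 4 is replaced by the standard Lemma 2. Both lemmas are proved below in a few lines.

Formally, $\mu*g=\int g(x)\,A_x\mu\,dx$. We prove the corresponding Minkowski inequality. If $V$ is a symmetric open window with $V^6\subset Q$, and $U=V^3$, then

$$
\big\|\,|\mu|*|g|\,\big\|_U^p\ \le\ \frac1{|V|}\int_G K_Qg(x)^p\,[A_x\mu]_Q^p\,dx. \tag{1}
$$

This contains no weight and needs no invariance hypothesis. The weights enter afterwards, as pointwise bounds on the integrand, so they are never sampled. Right invariance is used once, to pass from $U$ to $Q$ on the left.

The individual devices are classical. Lemma 2 is the Riesz–Fischer property (see [LN]). Maximal packings and averages over disjoint cells are standard in sampling estimates. The bound for $\mu*1_{xU}$ in Step 1 is essentially Rauhut's local estimate. The simplification comes from averaging the quasi-norm of the localized convolution itself, instead of first discretizing the spaces.

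Section 2 contains the whole proof. Section 3 comments on the definitions, and Section 4 gives by-products.

### Conventions

The function $K_Qf$ is lower semicontinuous. The function $z\mapsto|\mu|(zQ)$ is Borel, and is lower semicontinuous if $Q$ is open.

The integral of a nonnegative function not known to be measurable means its lower integral, the supremum of the integrals of its measurable minorants. This is the strongest reading of (1) and of Theorem 1.

We take $g$ to be Borel and zero outside a $\sigma$-compact set $S$. If $G$ is $\sigma$-compact, take $S=G$. Section 3 explains why there is no loss for other groups. By Tonelli's theorem, changing $g$ on a null subset of $S$ changes $|\mu|*|g|$ only on a null set.

## 2. The proof

**Lemma 2.** *Let $f,f_1,f_2,\dots$ be nonnegative measurable functions with $f\le\sum_n f_n$. Then $\|f\|_Y^p\le\sum_n\|f_n\|_Y^p$. The same holds for $\|\cdot\|_U$, for every window $U$.*

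*Proof.* Assume that the sum on the right is finite. The partial sums $s_n$ of $\sum f_n$ then converge in $Y$ to some $s$ with $\|s\|_Y^p\le\sum\|f_n\|_Y^p$. For $m\ge n$ we have $(s_n-|s|)_+\le|s_m-s|$. Letting $m\to\infty$ and using solidity gives $s_n\le|s|$ a.e. Hence $f\le|s|$ a.e., which proves the first claim. The second follows because $K_Uf\le\sum K_Uf_n$. ∎

Call a function $\nu$ from the Borel sets to $[0,\infty]$ *subadditive* if $\nu(E)\le\sum_i\nu(E_i)$ whenever countably many sets $E_i$ cover $E$. In particular, such a function is monotone.

**Lemma 3** (averaging). *If $\nu$ is subadditive, $S$ is $\sigma$-compact and $V$ is a symmetric open window, then*

$$
\nu(S)\le\frac1{|V|}\int_G\nu(xV^3)\,dx .
$$

*Proof.* Choose a maximal family of points $x_i\in S$ such that the sets $x_iV$ are disjoint. It is countable, since $S\overline V$ has $\sigma$-finite measure. By maximality the sets $x_iV^2$ cover $S$. If $x\in x_iV$, then $x_iV^2\subset xV^3$. Hence, for all $x$,

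$$
\nu(xV^3)\ge\sum_i\nu(x_iV^2)\,1_{x_iV}(x).
$$

The right side has integral $|V|\sum_i\nu(x_iV^2)\ge|V|\,\nu(S)$. ∎

**Proof of Theorem 1.** Choose a symmetric open window $V$ with $V^6\subset Q$, and put $U=V^3$. Passing to absolute values, we may assume $\mu,f,g\ge0$.

*Step 1: inequality (1).* By monotone convergence and Lemma 2, the set function

$$
\nu(E)=\|\mu*(g1_E)\|_U^p
$$

is subadditive. For $t\in zU$ we have

$$
\mu*1_{xU}(t)=\mu(tUx^{-1})\le\mu(zQx^{-1})=(A_x\mu)(zQ),
$$

so $\|\mu*1_{xU}\|_U\le[A_x\mu]_Q$. Since $g1_{xU}\le K_Qg(x)\,1_{xU}$ a.e., it follows that

$$
\nu(xU)\le K_Qg(x)^p\,[A_x\mu]_Q^p .
$$

As $\nu(S)=\|\mu*g\|_U^p$, Lemma 3 gives (1).

*Step 2: return to $Q$.* Cover $\overline Q$ by finitely many sets $Uy_j$. For any $h$ we have $K_Qh\le\sum_jK_U(R_{y_j}h)$, and therefore

$$
\|h\|_Q^p\le\Big(\sum_j\|R_{y_j}\|_U^p\Big)\|h\|_U^p. \tag{2}
$$

Put $C^p=|V|^{-1}\sum_j\|R_{y_j}\|_U^p$, which is finite by hypothesis. Then (1) and (2) give

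$$
\|\mu*g\|_Q^p\le C^p\int_GK_Qg(x)^p\,[A_x\mu]_Q^p\,dx. \tag{3}
$$

*Step 3: the weights.* By the definitions of $w$ and $v$,

$$
[A_x\mu]_Q\le w(x)[\mu]_Q,\qquad
[A_xf]_Q\le|Q|\,\|A_xf\|_Q\le|Q|\,v(x)\|f\|_Q .
$$

Inserting these bounds in (3) proves (a) and (b).

In both cases $K_U(\mu*g)$ belongs to $Y$, where $\mu=f\,dx$ in (b). It is therefore finite on a dense set of points $z$. The corresponding open sets $zU$ cover $G$, so the convolution integral is finite a.e. ∎

## 3. Comments on the definitions

**The weights are finite, and the choice of window is immaterial.** The estimates above did not use these facts, but they have short direct proofs.

Let $\varphi(z)=|\mu|(zU)$. Then $\|\varphi\|_U\le[\mu]_Q$, because $U^2\subset Q$. Also $R_b\varphi\le K_U(R_b\varphi)$ for every $b$, by lower semicontinuity. Cover a compact set $B$ by finitely many sets $b_kU$. Then $|\mu|(zB)\le\sum_kR_{b_k}\varphi(z)$, so

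$$
\big\|\,z\mapsto|\mu|(zB)\,\big\|_Y^p\le\Big(\sum_k\|R_{b_k}\|_U^p\Big)[\mu]_Q^p. \tag{4}
$$

Inequality (2) holds for any two windows. Thus (2) and (4) show that different windows give equivalent quasi-norms on $W(L^\infty,Y)$ and $W(M,Y)$, and hence equivalent weights. If $g$ is measured with another window $Q'$, choose $V^6\subset Q\cap Q'$ in the proof.

Let $D$ be a compact set containing the identity. Taking $B=\overline QD^{-1}$ in (4) shows that $w$ is bounded on $D$. For $x\in D$ we have $\|R_xh\|_Q\le\|h\|_{\overline QD}$, so $v$ is locally bounded by (2). Both weights are also locally bounded away from zero, since $w(x)w(x^{-1})\ge1$ and $v(x)v(x^{-1})\ge1$.

**Groups that are not $\sigma$-compact.** Here measurability and null sets are understood locally, as usual. Let $g\in W(L^\infty,L^p_u)$, where $u$ is $w$, $v$ or any positive measurable weight. Let $H$ be an open $\sigma$-compact subgroup.

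Each coset of $H$ that meets the open set $\{K_Qg>0\}$ contributes a positive amount to $\|g\|_{p,u}^p$. So there are only countably many such cosets. Their union $S$ is $\sigma$-compact, and $g=0$ locally a.e. outside $S$. We use a Borel representative that vanishes there.

For $t$ in a compact set $D$, the integral defining $\mu*g(t)$ then runs over the $\sigma$-compact set $DS^{-1}$. Tonelli's theorem for $\sigma$-finite Radon measures therefore applies.

## 4. By-products

### The optimal weights

Call a positive measurable weight $u$ *moderate* if $\sup_{x\in G,\,y\in D}u(xy)/u(x)<\infty$ for every compact $D$.

**Proposition 4.** *Let $W(L^\infty,Y)$ be right invariant and let $u$ be moderate. For every positive Radon measure $\mu$,*

$$
\sup_{g\ge0,\ \|g\|_{p,u}\le1}\|\mu*g\|_Q\ \asymp\ \sup_{x\in G}\frac{[A_x\mu]_Q}{u(x)},
$$

*with constants independent of $\mu$.*

*Proof.* The upper bound is (3). For the lower bound, let $B=\overline Q^{\,-1}\overline Q$ and $g=1_{xB}$. Then $K_Qg\le1_{xB\overline Q^{\,-1}}$, so $\|g\|_{p,u}\lesssim u(x)$. If $t\in zQ$, then $zQ\subset tB$, and hence

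$$
\mu*g(t)=\mu(tBx^{-1})\ge(A_x\mu)(zQ).
$$

Thus $\|\mu*g\|_Q\ge[A_x\mu]_Q$. ∎

Consequently, estimate (a) holds with a moderate weight $u$ in place of $w$ if and only if $w\lesssim u$. Estimate (b) holds with $u$ in place of $v$ if and only if

$$
\|A_x\|_{W(L^\infty,Y)\to W(M,Y)}\lesssim u(x).
$$

### Two-sided amalgams

Lemma 3 also handles the related convolution relations. Let $Q$ be a symmetric open window, choose $V$ as before, and put

$$
g^\sharp(z)=\operatorname*{ess\,sup}_{QzQ}|g| .
$$

Part (i) below is a valid substitute for [R, Theorem 5.2]. Part (ii) is a relation of the type proved in [VV, Chapter 3], with a measure as left factor.

**Proposition 5.** *Let $u$ be a positive measurable weight.*

**(i)** *If $\|L_x\|_Q\le u(x)$ for all $x$, then*

$$
\big\|\,|f|*|g|\,\big\|_Q\le|V|^{-1/p}|Q|\,\|f\|_{p,u}\,\|g^\sharp\|_Y .
$$

**(ii)** *If $\Delta(x^{-1})^{1/p}\|R_{x^{-1}}\|_{Y\to Y}\le u(x)$ for all $x$, then*

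$$
\big\|\,|\mu|*|g|\,\big\|_Q\le|V|^{-1/p}\,[\mu]_Q\,\|u\,g^\sharp\|_{L^p} .
$$

*Proof.* Assume that $f,g,\mu\ge0$ and that the norms on the right are finite. By Section 3, we may take $f$ in (i), and $g$ in (ii), to vanish outside a $\sigma$-compact set.

(i) Put $\nu(E)=\|(f1_E)*g\|_Q^p$. We have

$$
(f1_{xQ})*g\le K_Qf(x)\,L_x(1_Q*g),\qquad K_Q(1_Q*g)\le|Q|\,g^\sharp .
$$

Hence $\nu(xQ)^{1/p}\le K_Qf(x)\,u(x)\,|Q|\,\|g^\sharp\|_Y$. Apply Lemma 3.

(ii) Let $h=K_Qg$. For Borel $E\subset zQ$, Tonelli's theorem gives $\int_E\mu*g\le|E|\,(\mu*h)(z)$. Thus $K_Q(\mu*g)\le\mu*h$.

Put $\nu(E)=\|\mu*(h1_{E^{-1}})\|_Y^p$. On $(xQ)^{-1}=Qx^{-1}$ we have $h\le g^\sharp(x^{-1})$. Also $\mu*1_{Qx^{-1}}(z)=\mu(zxQ)$. Therefore

$$
\nu(xQ)^{1/p}\le g^\sharp(x^{-1})\,\|R_x\|_{Y\to Y}\,[\mu]_Q .
$$

Apply Lemma 3 and substitute $x\mapsto x^{-1}$. ∎

Finally, suppose that $G$ is an IN group, so that $Q$ can be chosen conjugation invariant. Then $g^\sharp=K_{Q^2}g$. If $W(L^\infty,Y)$ is right invariant and $\|L_x\|_Q\le u(x)$, part (i) and (2) give

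$$
W(L^\infty,L^p_u)*W(L^\infty,Y)\hookrightarrow W(L^\infty,Y).
$$

These hypotheses hold for $Y=L^p_u$ with $u$ continuous and submultiplicative, because $K_Q$ now commutes with both left and right translations. This recovers Rauhut's result that $W(L^\infty,L^p_u)$ is a convolution algebra on every IN group [R, Corollary 5.4].
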